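\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pat}{\operatorname{par}}

\begin{document}
\title{Katona's three-set problem near the expanded triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A family of $k$-subsets of $[n]$ is $s$-free if no three of its members have empty intersection and union of size at most $s$. Katona asked how large such a family can be. The question is trivial for $s<3k/2$, and for $s\ge 2k$ it was answered by Frankl and F\"uredi and by Mubayi. In between it is a hypergraph Tur\'an problem, which has been solved at the endpoints $s=3k/2$ and $s=2k-1$. In this paper we solve it for every fixed positive value of $s-3k/2$, all large $k$ and all $n\ge Ck^2$. Writing $m=2s-3k+2$, each extremal family consists of the sets that meet at most $i$ parts of a partition into $m+3i$ parts in an even number of points. We determine $i$ and the Tur\'an density exactly. We also determine the density up to a factor polynomial in $m$ for all $m\le ck/\log k$.
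\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and let $\binom{X}{k}$ be the collection of $k$-subsets of $X$. The \emph{density} of a family $\FF\subseteq\binom{X}{k}$ is $|\FF|/\binom{|X|}{k}$. We identify sets with vectors over $\Ft$, so that $A+B$ is the symmetric difference and $|x|$ is the Hamming weight. The problem studied here grew out of the Erd\H{o}s--Ko--Rado theorem.

\begin{theorem}[\cite{ekr}]\label{ekr}
If $n>2k$ and any two members of $\FF\subseteq\binom{[n]}{k}$ intersect, then $|\FF|\le\binom{n-1}{k-1}$. Equality holds only when $\FF$ consists of all $k$-sets through one point.
\end{theorem}

\noindent Katona proposed a version for three sets, in which a common point is required only when the sets lie close together.

\begin{definition}
A family $\FF\subseteq\binom{[n]}{k}$ is \emph{$s$-free} if there are no $A,B,C\in\FF$ with $A\cap B\cap C=\emptyset$ and $|A\cup B\cup C|\le s$. The largest size of such a family is $f(n,k,s)$.
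\end{definition}

\begin{problem}[Katona, see \cite{ff}]\label{prob}
Determine $f(n,k,s)$.
\end{problem}

\noindent In 1983, Frankl and F\"uredi \cite{ff} showed that $f(n,k,s)=\binom{n-1}{k-1}$ for $s\ge2k$ and large $n$, and Mubayi \cite{mub} later extended this to all $n\ge 3k/2$ when $k\ge3$. For $s<2k$ the complete $k$-partite family is $s$-free, so the Tur\'an density
$$\pi(k,s):=\lim_{n\to\infty}f(n,k,s)\Big/\binom nk$$
is positive. For $s<3k/2$ nothing is forbidden. For $s=3k/2$ the only forbidden configuration is the expanded triangle, formed by the pairwise unions of three disjoint $(k/2)$-sets. Here Frankl \cite{fr90} proved that the density is $1/2$, and Keevash and Sudakov \cite{ks} found the extremal families for large $n$. At the other end, $s=2k-1$, the case $k=3$ was solved in \cite{ff}. For general $k$, the entropy argument of Chao and Yu \cite{cy} gives $\pi(k,2k-1)=k!/k^k$, and Liu \cite{liu} obtained the exact result for large $n$.

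Less is known for $3k/2<s<2k-1$. Lifshitz \cite{lif} showed that the bound $\binom{n-1}{k-1}$ persists for $s=(3/2+\zeta)k$ when $k$ is large and $k/n$ is bounded away from $0$ and $2/3$. Upper bounds on the Tur\'an densities of individual three-edge hypergraphs appear in \cite{clyz}. We know of no pair $(k,s)$ in this range for which $\pi(k,s)$ had been determined.

It is convenient to replace $s$ by the parameter
$$m:=2s-3k+2,\qquad\text{so that } m\equiv k\pmod 2 .$$
Three $k$-sets with empty intersection satisfy $|A+B+C|=2|A\cup B\cup C|-3k$. Thus $\FF$ is $s$-free exactly when every such triple in $\FF$ has $|A+B+C|\ge m$. The two solved endpoints are $m=2$ and $m=k$.

\begin{definition}
Let $\Pi$ be a partition of a set into $N=m+3i$ parts, where $i\ge0$. We call $i$ the \emph{index} of $\Pi$. The family $\GG(\Pi)$ consists of the $k$-sets that meet at most $i$ of the parts in an even number of points.
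\end{definition}

\noindent For any three members of $\GG(\Pi)$, there are at least $m$ parts that all three meet in an odd number of points. Their sum meets each of these parts, so $\GG(\Pi)$ is $s$-free. Put
$$q_i(t):=2^{-t-3i}\sum_{j=0}^i\binom{t+3i}{j},\qquad p_t:=\max_{i\ge0}q_i(t),$$
and call the index $i$ \emph{optimal} if $q_i(m-1)=p_{m-1}$. With $T=m-1+3i$, the difference $q_{i+1}(m-1)-q_i(m-1)$ has the sign of $\binom T{i+1}-4\binom Ti-\binom T{i-1}$, which is the sign of $m(m-5)-i(5i+11)$. Hence there are at most two optimal indices, they are less than $m$, and the smallest is
$$i_m:=\min\{i\ge0: i(5i+11)\ge m(m-5)\}.$$
Our main result solves Problem \ref{prob} for every fixed $m\ge3$ and all large $k$.

\begin{theorem}\label{main}
For every $m\ge3$ there is a constant $C$ such that the following holds for all $k\ge C$ with $k\equiv m\pmod 2$, where $s=(3k+m-2)/2$.
\begin{enumerate}
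\item[(i)] If $n\ge Ck^2$, then every $s$-free family $\FF\subseteq\binom{[n]}k$ of maximum size equals $\GG(\Pi)$ for a partition $\Pi$ of $[n]$ of optimal index.
\item[(ii)] The density $\pi(k,s)$ equals the probability that, when $k$ balls are thrown independently and uniformly into $m+3i_m$ boxes, at most $i_m$ boxes receive an even number of balls.
\end{enumerate}
\end{theorem}

\noindent For $m\le5$ we have $i_m=0$, so all parts must be met in an odd number of points, as in Frankl's construction for $m=2$. For example, $\pi(k,3k/2+1)=\frac18-2^{-k-1}$ for large even $k$. From $m=6$ on, this natural construction is no longer the best. For $m=6$ one should use nine parts, and the density tends to $9/256$ rather than $1/32$. In general $\pi(k,s)\to p_{m-1}$ as $k\to\infty$.

Theorem \ref{main} does not settle Problem \ref{prob} for all $k$ and $s$, and our proof gives no useful bound on $C$. We do not know whether some $\GG(\Pi)$ is extremal when $m$ is comparable to $k$. The construction is, however, close to optimal in a much wider range.

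\begin{theorem}\label{wide}
There is an absolute constant $C$ such that $\pi(k,s)\le Cm^{5/2}p_{m-1}$ whenever $3\le m\le k$, and $\pi(k,s)\ge p_{m-1}/2$ if in addition $k\ge Cm\log m$.
\end{theorem}

\noindent By Stirling's formula, it follows that $\pi(k,s)^{1/m}\to(\sqrt5-1)/2$ as $m\to\infty$ in the latter range.

The numbers $p_t$ come from a different problem. A family of subsets of $[n]$ is \emph{$3$-wise $t$-intersecting} if any three members share at least $t$ points. Erd\H{o}s and Frankl conjectured the maximum size of such a family, and Ma recently proved their conjecture together with a stability statement.

\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{ma}}]\label{ma}
For every $t\ge2$ there is $\rho>0$ with the following property. A $3$-wise $t$-intersecting family on $[n]$ has at most $p_t2^n$ members. If $n\ge4t$ and it has more than $(p_t-\rho)2^n$ members, then there are $i$ with $q_i(t)=p_t$ and a $(t+3i)$-set $M$ such that every member misses at most $i$ points of $M$.
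\end{theorem}

\noindent We also use an agreement theorem of Dinur, Filmus and Harsha, and a consequence of reverse hypercontractivity due to Mossel, Oleszkiewicz and Sen.

\begin{theorem}[{\cite[Corollary 1.3]{dfh}}]\label{agree}
Let $n\ge5r$, and let a graph $\Gamma_S$ on $S$ be given for each $S\in\binom{[n]}{4r}$. Suppose that for random $S,S'$ with $|S\cap S'|=3r$, the graphs $\Gamma_S$ and $\Gamma_{S'}$ agree on $S\cap S'$ with probability at least $1-\varepsilon$. Then some graph $\Gamma$ on $[n]$ satisfies $\Gamma[S]=\Gamma_S$ for all but an $O(\varepsilon)$ fraction of the sets $S$, with an absolute implied constant.
\end{theorem}

\begin{theorem}[\cite{mos}]\label{rev}
Let $x$ be uniform in $[n]^r$, and obtain $y$ by resampling each coordinate independently with probability $1/2$. If $A,B\subseteq[n]^r$ have measure at least $\tau$, then $\Pr(x\in A,\ y\in B)\ge\tau^5$.
\end{theorem}

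\noindent Our main tool is a form of Theorem \ref{ma} for sumsets. Call $A\subseteq\Ft^n$ \emph{$t$-remote} if some $z\in\Ft^n$, a \emph{witness}, has Hamming distance at least $t$ from every point of $A+A+A$. A \emph{parity ball of index $i$} is a set
$$\{x:|\varphi(x)+c|\le i\},\qquad\varphi(x)=\Big(\sum_{j\in P_l}x_j\Big)_{l\in[T]},$$
where $T=t+3i$, the sets $P_1,\dots,P_T\subseteq[n]$ are disjoint and non-empty, and $c\in\Ft^T$. The inequality below is proved by compressions, which were applied to sumsets in \cite{bl,gt}. Most of the work lies in reversing them.

\begin{theorem}\label{sumset}
For every $t\ge2$ there is $\delta>0$ with the following property. If $A\subseteq\Ft^n$ is $t$-remote, then $|A|\le p_t2^n$. If $n\ge4t$ and $|A|>(p_t-\delta)2^n$, then $A$ lies in a parity ball of index $i$ with $q_i(t)=p_t$, and every witness $z$ satisfies $\varphi(z)+c=\one$, the all-ones vector.
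\end{theorem}

\begin{proof}
The compression $C_j$ acts on each line $\{x,x+e_j\}$ that contains exactly one point of $A$, and moves that point to the end with $x_j=0$. If $z$ is a witness for $A$, then changing its $j$th coordinate to $1$ gives a witness $\tilde z$ for $C_jA$. Indeed, take three points of $C_jA$. If one has $j$th coordinate $1$, then its whole line lies in $A$, so we can choose points of $A$ on the same three lines whose sum agrees with $z$ at $j$. Otherwise the sum of the three points differs from $\tilde z$ at $j$, and we choose any points of $A$ on these lines. In both cases the new sum is no farther from $z$ than the old one is from $\tilde z$.

Applying $C_1,\dots,C_n$ in turn gives a down-set $D$ with $|D|=|A|$ and witness $\one$. The union of three members of $D$ is a sum of three members, so it has size at most $n-t$. Thus the complements of the members of $D$ are $3$-wise $t$-intersecting, and Theorem \ref{ma} gives the bound.

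Take $\delta=\min(\rho,2^{-4t}/10)$ and suppose that $|A|>(p_t-\delta)2^n$. By Theorem \ref{ma}, $D$ lies in a parity ball of index $i$ with $q_i(t)=p_t$; note that $T\le4t$. It suffices to show that if $C_jA$ lies in such a ball $K$, then $A$ lies in a ball of the same index. This is clear if $j$ is in no $P_l$, so assume $j\in P_T$.

Write points as $(x,x_j)$ with $x\in\Ft^{n-1}$, and let $\psi(x)$ consist of the first $T-1$ coordinates of $\varphi$. After a translation that fixes the $j$th coordinate, we may assume $c_1=\dots=c_{T-1}=0$. The line over $x$ contains two, one or no points of $K$ according as $|\psi(x)|$ is less than, equal to or greater than $i$. Hence the projection $A'$ of $A$ lies in $\{|\psi|\le i\}$, and by the choice of $\delta$ it covers more than $9/10$ of each fibre of $\psi$ in this set. If $x\in A'$ and $|\psi(x)|=i$, there is a unique $\sigma(x)$ with $(x,\sigma(x))\in A$.

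Let $(z,z_j)$ be a witness for $A$. We have $A'+A'+A'=\{|\psi|\le3i\}$. If $\psi(z)\ne\one$, then $z$ is within distance $t-2$ of this set, which is impossible. So $\psi(z)=\one$. Let $a_1,a_2,a_3$ be disjoint $i$-subsets of $[T-1]$, and let $w$ consist of one point from each of the $t-1$ sets $P_l$ with $l\in[T-1]\setminus(a_1\cup a_2\cup a_3)$. Since $|w|=t-1$,
\begin{equation}\label{tight}
\sigma(x_1)+\sigma(x_2)+\sigma(x_3)=z_j+1\quad\text{if } x_r\in A',\ \psi(x_r)=a_r\ (r=1,2,3),\ x_1+x_2+x_3=z+w .
\end{equation}
Fix $h\in\ker\psi$, and let $x,x+h\in A'$ lie over $a_1$. If $y$ lies over $a_2$ and $y$, $y+h$ and $x+y+z+w$ are in $A'$, then two applications of (\ref{tight}) give
$$\sigma(x)+\sigma(x+h)=\sigma(y)+\sigma(y+h).$$
One $y$ can serve for any two choices of $x$, since less than $4/10$ of its fibre is excluded. So this difference depends only on $h$ and $a_1$, and it is the same for $a_1$ and $a_2$. Any two $i$-subsets of $[T-1]$ are disjoint from a third, so it depends only on $h$. Call it $\lambda(h)$. Choosing $x$ with $x,x+h,x+h+h'\in A'$ shows that $\lambda$ is linear.

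If $u,u'\in P_l$ with $l<T$, choose the $a_r$ to avoid $l$ and take $u\in w$. Adding $e_u+e_{u'}$ to both $w$ and $x_1$ in (\ref{tight}) gives $\lambda(e_u+e_{u'})=0$. Therefore $\lambda(x)=\sum_{u\in Q}x_u$ for a set $Q$ disjoint from $P_1,\dots,P_{T-1}$, and we use this formula to define $\lambda$ on all of $\Ft^{n-1}$. Now $\sigma+\lambda$ takes a constant value $\tau(a)$ over each $i$-set $a$. By (\ref{tight}), $\tau(a_1)+\tau(a_2)+\tau(a_3)$ is the same for all disjoint triples. As $T-1\ge3i+1$, exchanging one element of $a_1$ does not change $\tau(a_1)$, so $\tau$ is constant. Thus $A$ lies in the parity ball obtained by replacing $P_T$ with $Q\cup\{j\}$ and $c_T$ with $\tau$.

Finally, $A$ covers more than $9/10$ of each fibre of $\varphi$ in its ball. Hence $A+A+A=\{x:|\varphi(x)+c|\le3i\}$, and a point at distance at least $t$ from this set has $\varphi(z)+c=\one$.
\end{proof}

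\noindent From here until the proof of Theorem \ref{wide}, $m\ge3$ is fixed and $p=p_{m-1}$. Asymptotic statements refer to a sequence in which $k\to\infty$, $k\equiv m\pmod2$ and $n/k^2\to\infty$. We pass to subsequences when convenient, and \emph{whp} means with probability $1-o(1)$.

\begin{definition}
Let $\Pi=(V_1,\dots,V_N)$ have index $i$. The \emph{pattern} $\pat(X)\in\Ft^N$ of a set or tuple $X$ records the parity of the number of its points in each part. We put
$$\PP:=\{y\in\Ft^N:|y|\equiv k\!\!\pmod 2,\ |y|\ge N-i\},$$
so that $\GG(\Pi)$ consists of the $k$-sets with pattern in $\PP$. A partition of $[n]$ is \emph{broad} if $k|V_l|/n\to\infty$ for every $l$.
\end{definition}

\noindent Write $\chi_S(y)=(-1)^{\sum_{l\in S}y_l}$. Since $N-i\equiv k$, Pascal's rule gives $|\PP|=q_i(m-1)2^{N-1}$. For $|y|\equiv k$ we have
\begin{equation}\label{four}
1_{\PP}(y)=\frac12\sum_{S\subseteq[N]}c_S\chi_S(y),\qquad c_S:=2^{1-N}\sum_{y'\in\PP}\chi_S(y'),
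\end{equation}
where the terms for $S$ and its complement are equal. For optimal $i$ we have $c_\emptyset=p$ and $|c_S|\le p$. Also $c_{\{l\}}=-\kappa$ for a constant $\kappa>0$, because $i<N/2$.

We identify a family of $k$-sets with the indicator function of the corresponding tuples of distinct points in $[n]^k$, and write $\mu$ for the uniform measure there. Thus $\mu(\FF)$ is proportional to $|\FF|$, and it is $1-o(1)$ times the density. We use the Hoeffding decomposition $h=\sum_dh_d$ of a function on $[n]^r$ into orthogonal levels, and put $w_d(h)=\E h_d^2$. If $h$ and $h'$ are symmetric and $J\subseteq[r]$, then
\begin{equation}\label{hoef}
\E\big[\E(h\mid x_J)\,\E(h'\mid x_J)\big]=\sum_d\frac{\binom{|J|}{d}}{\binom rd}\,\E h_dh'_d .
\end{equation}

\noindent The first lemma removes the condition that the three sets have empty intersection. It exchanges one point at a time through $(k-1)$-sets of large degree, a device also used to build clusters in \cite{cur}. Call a family \emph{separated} if $|A+B+C|\ge m$ for all members $A,B,C$, not necessarily distinct.

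\begin{lemma}\label{clean}
Every $s$-free family can be made separated by deleting at most $3k\binom n{k-1}$ members.
\end{lemma}

\begin{proof}
As long as some $(k-1)$-set lies in at least one and at most $3k$ members, delete these members. Let $A,B,C$ be surviving sets and let $v\in A\cap B\cap C$. There is $v'\notin A\cup B\cup C$ such that $(C\setminus\{v\})\cup\{v'\}$ also survives. Replacing $C$ by this set preserves $|A+B+C|$ and shrinks the common intersection. Once the intersection is empty, $s$-freeness gives $|A+B+C|\ge m$.
\end{proof}

\noindent We will apply Theorem \ref{sumset} to the members of a family that lie inside a random $2k$-set. These occupy a vanishing fraction of $\Ft^{2k}$, so we first replace them by a dense set without enlarging the threefold sumset. The proof combines a restriction estimate, in the manner of \cite{green2}, with the regularity argument of \cite{green1}. A dense model theorem for the middle layer was proved in \cite{klmz}.

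\begin{lemma}\label{model}
Let $0<\theta<1$, let $k$ be large in terms of $\theta$, and let $\FF\subseteq\binom{[2k]}k$ have density $\alpha$. There is a set $A\subseteq\Ft^{2k}$ of vectors of weight congruent to $k$ modulo $2$ such that
$$A+A+A\subseteq\FF+\FF+\FF,\qquad|A|\ge(\alpha-50\theta)2^{2k-1},\qquad|\FF\setminus A|\le49\theta\tbinom{2k}k .$$
\end{lemma}

\begin{proof}
Expectations and convolutions are taken with respect to the uniform measure on $\Ft^{2k}$. Let $\nu$ be the multiple of the indicator of $\binom{[2k]}k$ that has mean $1$, and let $f=\nu1_\FF$. Then $\E f^2\le\E\nu^2\le2\sqrt k$. The Fourier coefficient $\widehat\nu(S)$ is zero for odd $|S|$, and it equals $(-1)^j\binom kj/\binom{2k}{2j}$ for $|S|=2j$. In particular
\begin{equation}\label{nu}
|\widehat\nu(S)|\le\frac1{2k-1}\qquad\text{for }S\ne\emptyset,[2k],
\end{equation}
and $|\widehat\nu(S)|\le k^{-2}$ unless $|S|\in\{0,2,2k-2,2k\}$. The part of $\nu$ on these four levels is
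$$\big(1+(-1)^k\chi_{[2k]}\big)\Big(1-\frac1{2k-1}\sum_{|S|=2}\chi_S\Big)\le4,$$
since $\sum_{|S|=2}\chi_S=\frac12\big(\sum_j\chi_{\{j\}}\big)^2-k\ge-k$.

Let $\Lambda_\gamma=\{S:|\widehat f(S)|\ge\gamma\}$ and $g=\sum_{S\in\Lambda_\gamma}\operatorname{sign}(\widehat f(S))\chi_S$. By Cauchy--Schwarz,
$$\gamma^2|\Lambda_\gamma|^2\le(\E fg)^2\le\E\nu g^2\le4|\Lambda_\gamma|+k^{-2}|\Lambda_\gamma|^2 .$$
So $|\Lambda_\gamma|\le6\gamma^{-2}$ for $\gamma\ge2/k$. Summing over dyadic ranges, and using Parseval's identity for the coefficients smaller than $4/k$, we obtain
\begin{equation}\label{restr}
\sum_{S\notin\Lambda_\gamma}|\widehat f(S)|^3\le48\gamma+8k^{-1/2}.
\end{equation}

Set $d_0=1$, $\gamma_l=10^{-4}\theta^34^{-d_l}$ and $d_{l+1}=d_l+\lceil6\gamma_l^{-2}\rceil$, for $l\le\lceil3\theta^{-3}\rceil$. Let $H_0=\{\emptyset,[2k]\}$, and let $H_{l+1}$ be the span of $H_l\cup\Lambda_{\gamma_l}$, so that $\dim H_l\le d_l$. Let $f_l=\sum_{S\in H_l}\widehat f(S)\chi_S$, which is the average of $f$ over the cosets of $H_l^\perp$. By (\ref{nu}), $0\le f_l\le2+\theta$ for large $k$. The numbers $\E f_l^2$ increase and are at most $3$, so some $l$ satisfies $\E(f_{l+1}-f_l)^2\le\theta^3$.

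Let $A$ be the union of the cosets of $H_l^\perp$ on which $f_l\ge\theta$ and at least $3/4$ of the points have $f_{l+1}\ge\theta/2$. As $[2k]\in H_l$, all weights in $A$ have the parity of $k$. The cosets that satisfy the first condition but not the second have total measure at most $16\theta$. Hence $\E f1_{A^c}=\E f_l1_{A^c}\le49\theta$. This gives the third assertion, and the second follows from $\alpha-49\theta\le(2+\theta)|A|2^{-2k}$.

If $b\in A+A+A$, then $b$ lies in the sum of three cosets in $A$. At least a quarter of the triples in these cosets with sum $b$ have $f_{l+1}\ge\theta/2$ at all three points. So $f_{l+1}*f_{l+1}*f_{l+1}(b)\ge4^{-d_l}\theta^3/32$. By (\ref{restr}) with $\gamma=\gamma_l$, it follows that $f*f*f(b)>0$ for large $k$.
\end{proof}

\begin{lemma}\label{slice}
A separated family $\FF\subseteq\binom{[2k]}k$ has density at most $p+o(1)$. If its density is at least $p-o(1)$, then there is a partition $\Pi$ of $[2k]$ of optimal index, with non-empty parts, such that $\FF\triangle\GG(\Pi)$ has density $o(1)$.
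\end{lemma}

\begin{proof}
Apply Lemma \ref{model} with $\theta$ tending slowly to zero. Deleting the last coordinate maps $A$ injectively onto an $(m-1)$-remote subset of $\Ft^{2k-1}$ with witness $0$. Theorem \ref{sumset} gives the upper bound. In the second case it also gives an optimal $i$ and sets $P_1,\dots,P_{N-1}$ such that each member of $A$ meets at most $i$ of them evenly. Let $P_N$ consist of all remaining coordinates, including the last. The number of parts among $P_1,\dots,P_N$ that a member of $A$ meets evenly is at most $i+1$ and has the parity of $N-k\equiv i$. So it is at most $i$, and $\FF\setminus\GG(\Pi)$ has density $o(1)$. By (\ref{four}) and (\ref{nu}), $\GG(\Pi)$ has density $p+o(1)$, and the lemma follows.
\end{proof}

\noindent Next we glue the partitions of different $2k$-sets into one partition of $[n]$. Restricting to random cubes and then applying an agreement theorem is a strategy from \cite{dfh,dg}. Here we must first show that the local partitions have no small parts.

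\begin{lemma}\label{global}
If $\FF\subseteq\binom{[n]}k$ is $s$-free and has density at least $p-o(1)$, then $\mu(\FF\triangle\GG(\Pi))=o(1)$ for some broad partition $\Pi$ of optimal index.
\end{lemma}

\begin{proof}
By Lemma \ref{clean} we may assume that $\FF$ is separated. Let $W$ be a random $2k$-subset of $[n]$. By Lemma \ref{slice}, the density of $\FF$ in $\binom Wk$ is always at most $p+o(1)$, and its mean is at least $p-o(1)$. Hence $\mu(\FF)=p+o(1)$. Moreover, whp $W$ has a partition $\Pi_W$ of optimal index, with non-empty parts, such that $\FF$ and $\GG(\Pi_W)$ differ on an $o(1)$ fraction of $\binom Wk$.

We claim that for each fixed $L$, whp all parts of $\Pi_W$ have more than $L$ points. Generate $W$ from independent uniform points $x_j^0,x_j^1$, $j\in[k]$, which are distinct whp. For $y\in\Ft^k$, let $h(y)$ and $g(y)$ indicate whether $\{x_1^{y_1},\dots,x_k^{y_k}\}$ lies in $\FF$ and in $\GG(\Pi_W)$ respectively. Given $W$, this set is uniform in $\binom Wk$, so whp $h$ and $g$ differ on an $o(1)$ fraction of $\Ft^k$.

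For $S\subseteq[N]$, let $\partial S$ be the set of $j$ for which exactly one of $x_j^0,x_j^1$ lies in a part indexed by $S$. A given proper non-empty subset of $W$ is a union of pairs $\{x_j^0,x_j^1\}$ with probability at most $1/(2k-1)$. So whp $\partial S\ne\emptyset$ for all $S\ne\emptyset,[N]$, and then $\partial S=\partial S'$ only if $S'$ is $S$ or its complement. By (\ref{four}), $g$ then has mean $p$, and it has Fourier coefficient $\pm\kappa$ at each $\partial\{l\}$. The size of $\partial\{l\}$ lies between $1$ and the size of the $l$th part.

On the other hand, a Hoeffding component of $\FF$ on a set $J$ of $d$ coordinates takes $2^d$ mutually orthogonal values on the cube. It therefore contributes $2^{-d}$ times its squared norm to $\E\,\widehat h(S)^2$ for each $S\subseteq J$, and
\begin{equation}\label{levels}
\E\sum_{|S|=a}\widehat h(S)^2=\sum_d\binom da2^{-d}w_d(\FF).
\end{equation}
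For $a=0$ the left side is $p^2+o(1)$, and so is $w_0(\FF)$. Hence $w_d(\FF)=o(1)$ for each fixed $d\ge1$. Since $\sum_dw_d(\FF)\le1$, it follows that (\ref{levels}) is $o(1)$ for each fixed $a\ge1$. A part of size at most $L$ would give $h$ a coefficient $\pm\kappa+o(1)$ on one of the levels $1,\dots,L$. This proves the claim.

Let $N^*$ be the largest number of parts in a partition of optimal index. For $U\subseteq[n]$ with $|U|>k$, define a graph $\Gamma_U$ on $U$ as follows. Join $u$ and $v$ if, for a random $(k-1)$-set $Y\subseteq U\setminus\{u,v\}$, the probability that exactly one of $Y\cup\{u\}$ and $Y\cup\{v\}$ lies in $\FF$ is less than $2^{-N^*}$. We show that if $U$ is a random subset of $W$ of a prescribed size between $1.4k$ and $2k$, then whp
\begin{equation}\label{recover}
\text{$\Gamma_U$ joins exactly those pairs that lie in the same part of $\Pi_W$.}
\end{equation}
Whp $\FF$ and $\GG(\Pi_W)$ differ on an $o(1)$ fraction of $\binom Uk$, and every part meets $U$ in a number of points tending to infinity. At least a fifth of the $k$-subsets of $U$ contain $u$ but not $v$. So, uniformly in $u$ and $v$, replacing $\FF$ by $\GG(\Pi_W)$ changes the probability above by $o(1)$. For $\GG(\Pi_W)$ it is zero when $u$ and $v$ lie in the same part. Otherwise, the event occurs whenever $Y$ has exactly $i+1$ even parts, including that of $u$ but not that of $v$.

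It remains to see that each pattern of the correct parity has probability $2^{1-N}+o(1)$. Given $S\ne\emptyset,[N]$, fix $L$ disjoint pairs in $U\setminus\{u,v\}$, each with exactly one point in the parts indexed by $S$. Swapping the first pair that $Y$ splits changes the sign of $\chi_S(\pat(Y))$. Thus $|\E\chi_S(\pat(Y))|$ is at most the probability that no pair is split, which is at most $(2/3)^L+o(1)$. As $L$ is arbitrary, (\ref{recover}) follows.

Put $r=\lfloor k/2\rfloor$. By (\ref{recover}), for random sets $U\subseteq S$ of sizes $3r$ and $4r$ we have $\Gamma_S[U]=\Gamma_U$ whp. Theorem \ref{agree} now gives a graph $\Gamma$ on $[n]$ with $\Gamma[S]=\Gamma_S$ whp. Take $S\subseteq W$ and split it randomly into a $k$-set $E$ and a remainder $S_1$. Whp the following all hold: $\Gamma[S]$ is the graph of the partition induced by $\Pi_W$; each part meets $S_1$; each part meets $E$ in a number of points tending to infinity; and $\FF$ agrees with $\GG(\Pi_W)$ at $E$.

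Fix $S_1$ so that these statements hold whp over the remaining choices. Then $\Gamma[S_1]$ is a union of $N=m+3i$ disjoint cliques, with $i$ optimal. Choose a vertex from each clique, and let $V_l$ be the neighbourhood in $\Gamma$ of the $l$th one. Vertices in none or several of these sets are assigned arbitrarily. Whp this partition $\Pi$ and $\Pi_W$ induce the same partition of $E$. A random $k$-set avoids $S_1$ whp, so $\mu(\FF\triangle\GG(\Pi))=o(1)$. Also $\Pi$ is broad, since whp $|E\cap V_l|$ tends to infinity for each $l$.
\end{proof}

\noindent We now pass from approximate to exact structure. Let $\Pi$ be a broad partition of optimal index, and put $\xi_l=|V_l|/n$. We need two facts about $r$ independent uniform points, where $k/3\le r\le k$.

First, their pattern is within $o(1)$ of uniform among the patterns of the correct parity, since
\begin{equation}\label{char}
\E\chi_S(\pat)=\Big(1-2\sum_{l\in S}\xi_l\Big)^r .
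\end{equation}
Second, for $U\subseteq[N]$, we may replace $|U|$ of the points by a \emph{random transversal} of $U$, that is, one uniform point from each $V_l$ with $l\in U$. After the points are shuffled, this changes their distribution by $o(1)$ in total variation. Indeed, if $n_l$ counts the points in $V_l$, then the new distribution has density $\prod_{l\in U}(n_l/\xi_l)\big/r(r-1)\cdots(r-|U|+1)$ with respect to the old. Its second moment is $1+o(1)$, because $\E\prod_{l\in U}n_l^2\le\prod_{l\in U}(r^2\xi_l^2+r\xi_l)$.

\begin{definition}
Given $\FF$ and $\Pi$, let $\MM=\GG(\Pi)\setminus\FF$ be the family of \emph{missing} sets. For a set or tuple $X$ of at most $k$ points, let $\MM(X)$ be the probability that $X$, together with $k-|X|$ independent uniform points, forms a member of $\MM$. We call $X$ \emph{poor} if $\MM(X)\ge\eta:=2^{-N-1}$.
\end{definition}

\noindent The next lemma shows that if a member of $\FF$ has too many even parts, then one of its halves is poor, however it is halved.

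\begin{lemma}\label{poor}
Let $\FF$ be $s$-free, let $\Pi$ be as above, and let $k$ be large. Let $X_1,X_2$ be disjoint subsets of some $A\in\FF$ whose sizes differ by at most one, and suppose that $e:=k-|X_1\cup X_2|\in\{0,1\}$. If $|\pat(X_1\cup X_2)|+e\le N-i-2$, then $X_1$ or $X_2$ is poor.
\end{lemma}

\begin{proof}
Put $y=\pat(X_1\cup X_2)$ and $a=\min(i,\lfloor|y|/2\rfloor)$. Obtain $U$ by removing $2a$ elements from $y$, viewed as a subset of $[N]$. We have $|U|+e\le m-2$. For $a=i$ this is the hypothesis, and otherwise it follows from $|U|\le1$, $|U|+e\equiv m\pmod 2$ and $m\ge3$. Choose $\beta_1,\beta_2\in\PP$, each with exactly $i$ zeros, such that $\beta_1+\beta_2=y+U$. Since $|U|\equiv|X_1|+|X_2|$, we can split $U$ into $U_1$ and $U_2$ with $|X_1|+|U_1|=|X_2|+|U_2|$.

Let $Y_j$ be a random transversal of $U_j$, let $Z$ consist of $k-|X_1|-|U_1|$ independent uniform points, and put $B_j=X_j\cup Y_j\cup Z$. Whp the new points are distinct and lie outside $A$. With probability $2^{1-N}-o(1)$ we have $\pat(B_1)=\beta_1$, and then $\pat(B_2)=\beta_2$. If neither $X_j$ is poor, each $B_j$ is missing with probability at most $\eta+o(1)$. Since $2\eta<2^{1-N}$, some outcome has $B_1,B_2\in\FF$. But $A\cap B_1\cap B_2=\emptyset$ and $|A+B_1+B_2|=e+|U|\le m-2$, a contradiction.
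\end{proof}

\noindent Under a minimum degree condition, an application of Theorem \ref{ekr} to the link of each point tells us in which part that point belongs.

\begin{lemma}\label{links}
Let $\FF$ be $s$-free, and suppose that every point lies in at least $(p-o(1))\binom{n-1}{k-1}$ members. Then there is a broad partition of optimal index with $\max_v\MM(\{v\})=o(1)$.
\end{lemma}

\begin{proof}
Start with the partition $\Pi$ from Lemma \ref{global}. Fix $0<\tau<4^{-N}$ and a point $v$; all estimates will be uniform in $v$. Let $Y$ consist of $k-1$ independent uniform points. Let $\mathcal L$ be the set of patterns $y$ for which
$$\Pr\big(Y\cup\{v\}\in\FF\text{ and }\pat(Y)=y\big)\ge\tau .$$
Each $y\in\mathcal L$ has a number of zeros congruent to $i+1$ modulo $2$. Split $Y$ into two fixed halves. Each is poor with probability at most $\mu(\MM)/\eta=o(1)$. So Lemma \ref{poor} with $e=1$ shows that each $y\in\mathcal L$ has at most $i+1$ zeros.

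Suppose that $y,y'\in\mathcal L$ have disjoint zero sets of size $i+1$. Choose a set $U$ of $m-2$ indices outside both zero sets. Let $X$, $X'$ and $Z$ consist of independent uniform points, with $|X|=|X'|=(k-m+2)/2$ and $|Z|=k-1-|X|$. Consider the event that $A=X\cup Z\cup\{v\}$ and $B=X'\cup Z\cup\{v\}$ lie in $\FF$, with $\pat(X\cup Z)=y$ and $\pat(X'\cup Z)=y'$. Its probability is given by (\ref{hoef}) with $r=k-1$ and $|J|=|Z|$. The coefficients there are $2^{-d}+o(1)$, uniformly in $d$, so up to $o(1)$ this is a probability of the kind in Theorem \ref{rev}. It is therefore at least $\tau^5-o(1)$.

Let $C$ be the union of $X$, $X'$ and a random transversal of $U$. Whp all the chosen points are distinct and different from $v$, and $C\notin\MM$. On the event above, $\pat(C)=y+y'+U$ has weight $m+2i=N-i$. So some outcome has $A,B,C\in\FF$, with empty intersection and $|A+B+C|=m-2$. This is a contradiction.

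Thus the zero sets of size $i+1$ in $\mathcal L$ pairwise intersect. Since $N>2(i+1)$, Theorem \ref{ekr} gives
$$|\mathcal L|\le\binom{N-1}i+\binom N{i-1}+\binom N{i-3}+\cdots=\sum_{a\le i}\binom{N-1}a=|\PP|,$$
with equality only if $\mathcal L=\PP+e_l$ for some $l=l(v)$. The degree condition gives $p\le2^{1-N}|\mathcal L|+2^N\tau+o(1)$, so equality holds. Now let $\tau$ tend slowly to zero. We find that the events $Y\cup\{v\}\in\FF$ and $\pat(Y)+e_{l(v)}\in\PP$ differ with probability $o(1)$.

Call $v$ misplaced if $v\notin V_{l(v)}$, and let $\mathcal D=\FF\triangle\GG(\Pi)$. For a misplaced $v$ we have $\E(\mathcal D\mid x_1=v)\ge2^{1-N}-o(1)$. On the other hand,
$$k\operatorname{Var}\E(\mathcal D\mid x_1)=w_1(\mathcal D)\le\mu(\mathcal D)=o(1).$$
So only $o(n/k)$ points are misplaced. Move each of them to its part $V_{l(v)}$. The partition remains broad, and whp $Y$ contains no moved point. The new partition therefore has the required property.
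\end{proof}

\noindent The last lemma shows that each extra member of $\FF$ costs at least two missing ones. As in Katona's proof of Theorem \ref{ekr} \cite{kat}, we slide an interval around a cycle. This produces two poor halves that barely overlap.

\begin{lemma}\label{exact}
Let $\FF$ and $\Pi$ be as in Lemma \ref{links}. For large $k$ we have $|\FF\setminus\GG(\Pi)|\le\frac12|\GG(\Pi)\setminus\FF|$.
\end{lemma}

\begin{proof}
Put $\gamma=\mu(\MM)$, $w_1=w_1(\MM)$ and $\varepsilon=\max_v\MM(\{v\})$, so that $w_1\le\gamma\le\varepsilon=o(1)$. The first level of $\MM$ is $\ell=\sum_j(\MM(\{x_j\})-\gamma)$, a sum of independent centred terms bounded by $\varepsilon$. Hence $\E\ell^4\le3w_1^2+\varepsilon^2w_1\le\gamma(3\gamma+\varepsilon^2)$, and H\"older's inequality gives
\begin{equation}\label{levelone}
w_1=\E1_\MM\ell\le\gamma^{3/4}(\E\ell^4)^{1/4}\le\gamma(3\gamma+\varepsilon^2)^{1/4}.
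\end{equation}

Let $R=8\eta^{-2}$ and $r=\lfloor k/2\rfloor$. For $0\le l<R$, define sets of positions
$$S_l=\{\lfloor lr/R\rfloor+1,\dots,\lfloor lr/R\rfloor+r\},\qquad S_{l+R}=[k]\setminus S_l,$$
with indices taken modulo $2R$. The set $J_l=S_l\cap S_{l+R+1}=S_l\setminus S_{l+1}$ has size at most $r/R+2\le k/R$ for every $l$.

Suppose that $x\in[n]^k$ lists a member of $\FF\setminus\GG(\Pi)$. By parity, $|\pat(x)|\le N-i-2$. By Lemma \ref{poor}, for every $l$ at least one of $x_{S_l}$ and $x_{S_{l+R}}$ is poor. It follows that $x_{S_l}$ and $x_{S_{l+R+1}}$ are both poor for some $l$. This is clear if all $2R$ halves are poor, and otherwise we choose $l$ so that $x_{S_l}$ is poor and $x_{S_{l+1}}$ is not.

Now let $x$ be uniform in $[n]^k$. Given $x_{J_l}$, these two halves are independent, and by Markov's inequality each is poor with probability at most $\MM(x_{J_l})/\eta$. Using (\ref{hoef}) and (\ref{levelone}), we get
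$$\mu(\FF\setminus\GG(\Pi))\le\eta^{-2}\sum_l\E\,\MM(x_{J_l})^2\le2R\eta^{-2}\Big(\gamma^2+\frac{w_1}R+\frac\gamma{R^2}\Big)\le\Big(\frac14+o(1)\Big)\gamma .\qedhere$$
\end{proof}

\noindent We can now prove the two results stated at the beginning.

\begin{proof}[Proof of Theorem \ref{main}]
For (i), it suffices to take any sequence with $k\to\infty$ and $n/k^2\to\infty$, and to show that a largest $s$-free family $\FF$ has the stated form for large $k$. Let $g(n')$ be the largest size of $\GG(\Pi)$ over the partitions of $[n']$ of optimal index. A random partition and (\ref{char}) show that $g(n')\ge(p-o(1))\binom{n'}k$. Adding a new point to the part of a point of maximum degree shows that $g(n')-g(n'-1)\ge kg(n'-1)/(n'-1)$. So there is $\varepsilon=o(1)$, with $\varepsilon\ge k^{-1/2}$, such that
$$g(n')\ge(p-\varepsilon)\binom{n'}k,\qquad g(n')-g(n'-1)\ge(p-\varepsilon)\binom{n'-1}{k-1}\qquad(n/2\le n'\le n).$$
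Starting from $\FF$, repeatedly delete a point of degree less than $(p-2\varepsilon)\binom{n'-1}{k-1}$, where $n'$ is the current number of points. The current family has at least $g(n')$ members, and strictly more once a deletion has taken place. Each deletion raises the density by at least $\varepsilon k/n$, so the process stops after at most $n/(\varepsilon k)=o(n)$ steps.

By Lemmas \ref{links} and \ref{exact}, the final family has at most $|\GG(\Pi)|\le g(n')$ members for a broad $\Pi$ of optimal index, with equality only if it is $\GG(\Pi)$. Hence no point was deleted, and $\FF=\GG(\Pi)$. This proves (i).

For (ii), let $\Phi_N(\xi)$ be the limiting density of $\GG(\Pi)$ when the parts have relative sizes $\xi=(\xi_1,\dots,\xi_N)$. Write $\xi(S)=\sum_{l\in S}\xi_l$. By (\ref{four}) and (\ref{char}),
\begin{equation}\label{phi}
\Phi_N(\xi)=p-\kappa\sum_{l=1}^N(1-2\xi_l)^k+\frac12\sum_{2\le|S|\le N-2}c_S(1-2\xi(S))^k .
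\end{equation}
Letting $n\to\infty$ in (i) gives $\pi(k,s)=\Phi_N(\xi)$ for some $N$ of optimal index and some $\xi$. Since the extremal partitions are broad, $\xi_*=\min_l\xi_l$ satisfies $k\xi_*\to\infty$. This pair $(N,\xi)$ maximizes (\ref{phi}), because every $\GG(\Pi)$ is $s$-free.

Each term in the last sum of (\ref{phi}), and each term with $\xi_l>1/2$ in the first, has a base of absolute value at most $1-4\xi_*\le(1-2\xi_*)^2$. These terms are thus $o((1-2\xi_*)^k)$, and $p-\Phi_N(\xi)=\Theta((1-2\xi_*)^k)$. The same estimate applies to the balanced partition into $N_0=m+3i_m$ parts, and comparing the two gives $\xi_*\ge1/N_0-O(1/k)$. Hence $N=N_0$ and $\xi_l=1/N+O(1/k)$ for all $l$.

On the convex hull of the permutations of $\xi$, the Hessian of the term $-\kappa\sum_l(1-2\xi_l)^k$ is diagonal, with negative entries of order $k^2(1-2/N)^k$. The Hessian of the last sum is exponentially smaller. So $\Phi_N$ is strictly concave on this set for large $k$. By symmetry $\xi=(1/N,\dots,1/N)$, which proves (ii).
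\end{proof}

\begin{proof}[Proof of Theorem \ref{wide}]
Write $p=p_{m-1}$. For the lower bound, take $N=m+3i_m\le4m$ equal parts. Since $|c_S|\le p$, equations (\ref{four}) and (\ref{char}) give
$$\pi(k,s)\ge p-p\sum_{1\le a\le N/2}\binom Nae^{-2ak/N}\ge p\big(2-(1+e^{-2k/N})^N\big),$$
which is at least $p/2$ when $k\ge Cm\log m$.

For the upper bound, apply Lemma \ref{clean} with $n\to\infty$ and average over $2k$-sets. It then suffices to bound the density of a separated family $\FF\subseteq\binom{[2k]}k$. Applying $C_1,\dots,C_{2k}$ as in Theorem \ref{sumset} gives a family $D$ of the same size in which any three members have union of size at most $2k-m$.

Call $x$ a \emph{ballot set} if $|x\cap[l]|\le l/2$ for all $l$. The compressions $C_1,\dots,C_l$ turn $\binom{[l]}j$ into the family of ballot subsets of $[l]$ of size at most $\min(j,l-j)$; compare \cite{ars}. This follows by induction on $l$, since the two sections at the last coordinate become nested, and $C_l$ places the larger one at $x_l=0$. Compressions respect inclusion, so every member of $D$ is a ballot set.

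Shifting elements to the right preserves this property and the bound on unions, so we may assume that $D$ is right-shifted. By a lemma of Frankl \cite{shift} (see \cite[Lemma 3.1]{ma}), each $x\in D$ then satisfies $3|x\cap[l]|\le l-m$ for some $l$. For the least such $l$ we have equality, so $l=m+3j$ and $|x\cap[l]|=j$ for some $j\ge0$.

By the reflection principle, such an initial segment extends to at most $(m+j+1)\binom{2k-l}{\lfloor k-l/2\rfloor}$ ballot sets. We also have
$$\binom{2k-l}{\lfloor k-l/2\rfloor}\Big/\binom{2k}k\le2^{1-l}\sqrt{\frac k{2k-l+1}}\le2^{1-l}\sqrt l .$$
Hence the density of $\FF$ is at most
$$2\sum_{j\ge0}(m+j+1)\sqrt{m+3j}\;b_j,\qquad b_j:=\binom{m+3j}j2^{-m-3j}.$$
Here $b_j\le q_j(m)\le q_j(m-1)\le p$. Moreover $b_{j+1}/b_j\le\frac9{32}\big(3+\frac m{j+1}\big)\le\frac{63}{64}$ for $j\ge2m$. The sum is therefore $O(m^{5/2}p)$.
\end{proof}

\end{document}
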